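\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dn}{{\downarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Monomial Gelfand Models for the Groups $G(r,p,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which complex reflection groups $G(r,p,n)$ have a Gelfand model consisting of monomial matrices, and which have one consisting of signed permutation matrices. No restriction is placed on the inducing subgroups. The main step is to show that $S_m\wr C_d$ has no monomial model when $m\ge5$ and $d$ is $4$ or an odd prime.
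\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gelfand model}, or \emph{model}, for a finite group is a complex representation that contains each irreducible representation exactly once. Following Bernstein, Gelfand and Gelfand~\cite{BGG}, one tries to realize it by a simple action on a combinatorial basis. Call a representation \emph{monomial} if the group acts by monomial matrices in some basis, that is, if it is a sum of representations induced from linear characters. Call it \emph{signed} if the nonzero entries can be taken to be $\pm1$.

The symmetric group has a signed model~\cite{IRS,APR1}. Adin, Postnikov and Roichman~\cite{APR} constructed one for $\ZZ_r\wr S_n=G(r,1,n)$, and asked for models of the other complex reflection groups. To our knowledge, the widest range reached since then is that of Caselli~\cite{Ca}. He gave a monomial model for $G(r,p,n)$, with roots of unity as entries, whenever $\gcd(p,n)\le2$. The known negative results restrict the inducing subgroups. Marberg~\cite{Ma} classified the reflection groups with a model induced from stabilizers of twisted involutions; see also~\cite{Ba,CM}. For Coxeter groups, perfect and quasiparabolic models were classified by Marberg and Zhang~\cite{MZ} and by Zhang~\cite{Zh}.

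\medskip

Here we allow all subgroups and all linear characters, and find the exact range of parameters $(r,p,n)$ to which the theorem of~\cite{APR} extends. We do this both for monomial and for signed models.

\medskip

The results are stated in Subsection~\ref{s.main}, and Section~\ref{s.prelim} collects background. The models are constructed in Section~\ref{s.construct}. Section~\ref{s.structure} describes the possible summands of a monomial model for $S_m\wr C_d$, and Section~\ref{s.monomial} shows that they cannot be assembled into a model. Signed models are classified in Section~\ref{s.signed}. Section~\ref{s.final} contains remarks and open questions.

\subsection{Main Results}\label{s.main}

Let $p$ divide $r$. We write
$$
G(r,p,n)=A\rtimes S_n,\qquad A:=\{a\in\ZZ_r^n:\ a_1+\dots+a_n\equiv0 \pmod p\}.
$$
Let $e(p,n)$ be the least divisor of $\gcd(p,n)$ that is larger than $2$, with $e(p,n):=\infty$ if there is none.

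\begin{theorem}\label{t.monomial}
$G(r,p,n)$ has a monomial Gelfand model if and only if $n\le4\,e(p,n)$.
\end{theorem}

\begin{theorem}\label{t.signed}
$G(r,p,n)$ has a signed Gelfand model if and only if $\gcd(p,n)\le2$, or $n=4$, or $n=8$ and $r$ is a power of $2$.
\end{theorem}

For example, $G(3,3,3m)$ never has a signed model, and it has a monomial model exactly for $m\le4$. The first two cases of Theorem~\ref{t.signed} have an explicit description.

\begin{defn}\label{d.V}
Let $\OO:=\QQ[x_1,\dots,x_n]/(x_1^r-1,\dots,x_n^r-1)$. For $v\in S_n$ with $v^2=1$, let $\OO_v^{\pm}$ be the quotient of $\OO$ by the relations $x_{v(i)}=\pm x_i$ $(1\le i\le n)$. Put
$$
V^+:=\bigoplus_v\OO_v^+C_v,\qquad V^-:=\bigoplus_{v\text{ fixed-point-free}}\OO_v^-C_v ,
$$
where $V^-$ is taken to be $0$ if $p$ is odd. An element $a\in A$ acts as multiplication by $x_1^{a_1}\cdots x_n^{a_n}$, and $\sigma\in S_n$ acts by
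$$
\sigma(fC_v):=\sign(\sigma,v)\,\sigma(f)\,C_{\sigma v\sigma^{-1}}.
$$
Here $\sign(\sigma,v):=(-1)^{\#\{i\,:\ i<v(i),\ \sigma(i)>\sigma(v(i))\}}$ on $V^+$, and $\sign(\sigma,v):=1$ on $V^-$. If $n=4$ and $4\mid p$, let $U$ be the quotient of $V^-$ obtained by imposing in $\OO_v^-$ the relation $x_i^2=-x_k^2$, for $i,k$ in different cycles of $v$. A subscript $j$ denotes the part of degree congruent to $j$ modulo $p$.
\end{defn}

In each of these spaces the images of the monomials form a basis, up to sign and repetition. Hence $V_j^\pm$ and $U_j$ are signed representations of $G(r,p,n)$.

\begin{theorem}\label{t.explicit}
If $\gcd(p,n)\le2$ then $V_0^+\oplus V_1^-$ is a Gelfand model for $G(r,p,n)$. If $\gcd(p,n)=n=4$ then $V_0^+\oplus V_1^-\oplus U_2\oplus U_3$ is one.
\end{theorem}

The hard part of Theorem~\ref{t.monomial} is nonexistence. It follows from the next result, in which $C_d$ is the cyclic group of order $d$.

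\begin{theorem}\label{t.wreath}
If $m\ge5$ and $d$ is $4$ or an odd prime, then $S_m\wr C_d$ has no monomial Gelfand model.
\end{theorem}

\begin{remark}
The basis of $V^+$ is indexed by involutions with a color on each cycle, as in~\cite{APR}. For $p=1$ and odd $r$, $V^+$ is the model of~\cite{APR} with the colors of the fixed points rescaled. For $r=2$ compare~\cite{AB}. The idea of adding a summand indexed by antisymmetric elements is Caselli's~\cite{Ca}, and we verify the model in an eigenbasis for $A$, as in~\cite{Ca,MS}.
\end{remark}

\section{Preliminaries and Notation}\label{s.prelim}

\subsection{Monomial Representations}

\begin{lemma}\label{t.eigen}
Let $V$ be a monomial representation of a finite group $G$, and let $\theta$ be a linear character of a normal subgroup $L$. The $\theta$-eigenspace $V_\theta$ is a monomial representation of the stabilizer of $\theta$ in $G$. Its nonzero entries lie in the group generated by those of $V$ and the values of $\theta$.
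\end{lemma}

\begin{proof}
The span of the $L$-orbit of a basis vector $b$ contains at most one $\theta$-eigenline. If it exists, this line is spanned by $\sum\theta(a)^{-1}ab$, where $a$ runs over coset representatives for the stabilizer of $\CC b$ in $L$. The stabilizer of $\theta$ permutes these vectors, up to factors in the stated group.
\end{proof}

Taking $\theta=1$, we see that having a monomial model, or a signed model, passes to quotient groups.

\begin{observation}\label{t.trace}
If the nonzero entries of a monomial representation are fourth roots of unity, then an element of odd order acts trivially on each basis line that it fixes. In particular its trace is nonnegative.
\end{observation}

\subsection{Wreath Products with a Cyclic Group}

Let $\Gamma$ be a finite group. We call the irreducible characters of $\Gamma$ \emph{letters}, and those of $\Gamma^d$ \emph{words}. The group $C_d$ acts on words by rotating the \emph{positions} $1,\dots,d$. Let $\st(w)$ be the order of the stabilizer of a word $w$, and call $w$ \emph{aperiodic} if $\st(w)=1$. A character \emph{contains} its irreducible constituents.

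Fix a faithful linear character $\kappa$ of $C_d$. The representation $w$ extends to $\Gamma^d\rtimes C_{\st(w)}$ by permutation of tensor factors. Twist this extension by $\kappa^j$ and induce it to $\Gamma\wr C_d$; call the result $[w,j]$. These are the irreducible representations of $\Gamma\wr C_d$, with $w$ taken up to rotation and $j$ modulo $\st(w)$; see~\cite[Chapter 4]{JK}. A model for $\Gamma\wr C_d$ therefore has character $\Psi:=\sum_w\st(w)\,w$ on $\Gamma^d$. Put $M:=\sum\lambda$, $R:=\sum\lambda\otimes\lambda$ and $\Delta:=\sum\lambda^{\otimes d}$, summing over all letters. Then
\begin{equation}\label{e.Psi}
\Psi=\begin{cases}M^{\otimes d}+(d-1)\Delta,&\text{if $d$ is prime},\\
M^{\otimes4}+R_{13}\otimes R_{24}+2\Delta,&\text{if $d=4$},\end{cases}
\end{equation}
where subscripts indicate positions.

\subsection{Little Groups}\label{s.little}

Let $\omega:=e^{2\pi i/r}$. Each $\theta\in\ZZ_r^n$ defines the character $a\mapsto\omega^{\sum\theta_ia_i}$ of $A$, also denoted by $\theta$. This character is unchanged when a constant $c\in(r/p)\ZZ_r$ is added to all entries of $\theta$. Let $d=d(\theta)$ be the number of such $c$ for which $\theta+c$ is a rearrangement of $\theta$. Then $d$ divides $\gcd(p,n)$, and the stabilizer of the character in $S_n$ is
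$$
S_\theta\cong Y\wr C_d,\qquad Y=\prod_{0\le j<r/d}S_{n_j},\qquad n_j:=\#\{i:\theta_i=j\},
$$
with $\sum_{j<r/d}n_j=n/d$. We let the generator of $C_d$ map each set $\{i:\theta_i=j\}$ onto $\{i:\theta_i=j+r/d\}$ preserving order. For every divisor $d$ of $\gcd(p,n)$ the group $S_{n/d}\wr C_d$ occurs: let $\theta$ take each multiple of $r/d$ equally often.

Any representation $V$ of $G(r,p,n)$ is the sum of the representations induced from the $A\rtimes S_\theta$-modules $V_\theta$, one for each orbit of characters. Clifford theory and Lemma~\ref{t.eigen} give the following.

\begin{proposition}\label{t.little}
$V$ is a model for $G(r,p,n)$ if and only if every $V_\theta$ is a model for $S_\theta$. The group $G(r,p,n)$ has a monomial model if and only if every $S_\theta$ has one.
\end{proposition}

\subsection{Symmetric Groups}

We identify partitions with irreducible characters. We write $\alpha'$ for the conjugate partition, $\alpha\circ\beta$ for the induced product, and $\alpha\dn$ for restriction from $S_k$ to $S_{k-1}$. If $\alpha$ and $\beta$ are nonempty then $\alpha\circ\beta$ contains the two distinct partitions $\alpha+\beta$ and $\alpha\cup\beta$. Let $I(k)$ be the dimension of a model for $S_k$, which is the number of $v\in S_k$ with $v^2=1$.

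\begin{lemma}\label{t.LR}
For each nonempty partition $\beta$ there is an injective map $\nu\mapsto\nu^\beta$ on partitions of $k+1$ such that $\alpha\circ\beta$ contains $\nu^\beta$ whenever $\alpha\circ(1)$ contains $\nu$.
\end{lemma}

\begin{proof}
Shifting the rows of a Littlewood--Richardson tableau shows that $c^{\nu}_{\alpha,\mu}>0$ implies $c^{\nu+\gamma}_{\alpha,\mu+\gamma}>0$. By conjugation, the same holds with $\cup$ in place of $+$. Write $\beta=(b)\cup\gamma$ and take $\nu^\beta:=(\nu+(b-1))\cup\gamma$.
\end{proof}

\begin{lemma}\label{t.primitive}
Let $H\le S_k$ be a primitive group that does not contain $A_k$. Suppose that $H$ contains an $\ell$-cycle for a prime $\ell>k/2$, $\ell\ge5$, and let $N$ be the subgroup generated by the $\ell$-cycles of $H$. If $[S_k:H]\le I(k-1)$ then one of the following holds.
$$
\begin{array}{c|l|c|c|c}
k&N&[S_k:H]\ge&f&I(k-1)\\\hline
5&C_5,\text{ with }H=AGL_1(5)&6&4&10\\
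6&PSL_2(5)&6&5&26\\
7&PSL_3(2)&30&8&76\\
8&AGL_3(2)\text{ or }PSL_2(7)&30&8&232\\
9&PSL_2(8)&240&9&764\\
11&M_{11}&5040&10&9496\\
12&M_{12}&5040&11&35696
\end{array}
$$
For $k=5$, $f$ is the degree of the faithful irreducible character of $H$. For $k>5$, $N$ is perfect and $f$ is the degree of an irreducible character of its simple quotient. In every case $[S_k:H]\cdot f>I(k-1)$.
\end{lemma}

\begin{proof}
If $k>24$ then $|H|<2^k$, by Mar\'oti~\cite[Corollary 1.2]{Mar}. Cauchy--Schwarz gives $I(k-1)^2\le2^kk!$, and $k!>8^k$ in this range, so $[S_k:H]>I(k-1)$. For $k\le24$ the table is read off from the lists of primitive groups~\cite[Appendix B]{DM}.
\end{proof}

\section{Construction of the Models}\label{s.construct}

\begin{lemma}\label{t.spaces}
Let $S_\theta=Y\wr C_d$. For a suitable choice of $\kappa$:
\begin{enumerate}
\item The $\theta$-eigenspace of $V_j^+$ is $\bigoplus_w[w,j]$, with one $w$ from each rotation class.
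\item The $\theta$-eigenspace of $V_j^-$ is $0$ if $d$ is odd, $\bigoplus_\lambda[\lambda\otimes\lambda,j]$ if $d=2$, and $\kappa^j$ if $d=n=4$.
\item The $\theta$-eigenspace of $U_j$ is $\kappa^j$ if $d=4$, and $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Evaluation at $x_i=\omega^{\theta_i}$ identifies $\OO\otimes\CC$ with the functions on $\ZZ_r^n$. The indicator function $\delta_\theta$ is a $\theta$-eigenvector for $A$. It survives in $\OO_v^+$ when $\theta v=\theta$, and in $\OO_v^-$ when $\theta v=\theta+r/2$. The $\theta$-eigenspace in degree $j$ has a basis consisting of the vectors $\sum_{c\in(r/p)\ZZ_r}\omega^{jc}\delta_{\theta+c}C_v$, over those $v$ for which $\delta_\theta$ survives. If $\sigma\in S_\theta$ sends $\theta$ to $\theta+c_\sigma$, then it acts on this basis as it does for $j=0$, multiplied by $\omega^{-jc_\sigma}$. Put $\kappa(\sigma):=\omega^{-c_\sigma}$. It now suffices to take $j=0$.

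(1) Here $v$ runs over the elements of $Y^d$ with $v^2=1$. Signed conjugation on such elements is a model for a symmetric group~\cite{APR1}, and hence for $Y$. The generator of $C_d$ acts with sign $+1$. So the eigenspace is the $d$-th tensor power of a model for $Y$, with $C_d$ permuting the factors. This is $\bigoplus_w[w,0]$.

(2) Let $p$ be even. A suitable $v$ exists only if $d$ is even. For $d=2$, the elements $v$ form the conjugacy class of the generator of $C_2$, so the eigenspace is $\CC[Y]$, with $Y^2$ acting on both sides and $C_2$ by inversion. All representations of $Y$ are real, so this is $\bigoplus_\lambda[\lambda\otimes\lambda,0]$. For $d=n=4$ there is exactly one $v$.

(3) The function $\delta_\theta$ survives for some $v$ exactly when $\theta$ is a rearrangement of $(0,r/4,r/2,3r/4)$ plus a constant, that is, when $d=4$. The element $v$ is then unique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.explicit}]
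By Lemma~\ref{t.spaces}, the $\theta$-eigenspace of $V_0^+\oplus V_1^-$ is a model for $S_\theta$ whenever $d(\theta)\le2$. If $d(\theta)=n=4$ then $S_\theta=C_4$, and the four summands contribute $1,\kappa,\kappa^2,\kappa^3$. Apply Proposition~\ref{t.little}.
\end{proof}

\begin{proposition}\label{t.exist}
If $n\le4\,e(p,n)$ then $G(r,p,n)$ has a monomial model.
\end{proposition}

\begin{proof}
By Proposition~\ref{t.little} it suffices to treat each $S_\theta=Y\wr C_d$. For $d\le2$ use the eigenspace of $V_0^+\oplus V_1^-$. If $d>2$ then $n/d\le4$, so $Y$ is a product of symmetric groups of degree at most $4$. All irreducible representations of $Y$ are then monomial. Tensor products of monomial bases show that every $[w,j]$ is monomial.
\end{proof}

\begin{proposition}\label{t.eight}
If $r$ is a power of $2$ then $G(r,p,8)$ has a signed model.
\end{proposition}

\begin{proof}
By Lemma~\ref{t.spaces}(1), each irreducible representation occurs exactly once in one of the rational representations $V_j^+$. All Schur indices are therefore $1$, and the model $V$ is defined over $\QQ$.

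For a character $\theta$ of $A$, let $L:=\theta^{-1}(\{\pm1\})$. The characters that agree with $\theta$ on $L$ are its odd powers. Let $V_{[\theta]}$ be the sum of their eigenspaces, and let $N$ be the stabilizer of $V_{[\theta]}$. Then $V$ is a sum of representations induced from such $N$-modules $V_{[\theta]}$, and it suffices to show that these are signed.

If $d(\theta)\le2$ then $V_{[\theta]}$ is isomorphic to the $\theta|_L$-eigenspace of $V_0^+\oplus V_1^-$, which is signed by Lemma~\ref{t.eigen}. If $d(\theta)\ge4$ then $Y\le S_2$, and $N/(A\rtimes S_\theta)$ embeds in the group of units modulo the order of $\theta$. So $V_{[\theta]}$ is a rational representation of a $2$-group. Every finite $2$-subgroup of $GL_k(\QQ)$ is conjugate to a group of signed permutation matrices~\cite[\S1.4 and Theorem $1'$]{Se}, which completes the proof.
\end{proof}

\section{The Structure of a Monomial Model}\label{s.structure}

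In this section and the next, $\Gamma=S_m$ with $m\ge5$, and $d$ is $4$ or an odd prime. We assume that $\Gamma\wr C_d$ has a monomial model. Multiplicity-free induced characters of $S_m$ have been studied in depth for large $m$~\cite{Wi,Tu}. We need less information, but for every $m\ge5$, and we obtain it directly.

For $m\ge6$ fix a prime $\ell$ as follows: $\ell=5$ if $m=6,7$, and $m/2<\ell\le m-3$ if $m\ge8$. The latter exists by Bertrand's postulate. For $K\le\Gamma$, let $N(K)$ be the subgroup generated by the $\ell$-cycles in $K$ if $m\ge6$, and the last term of the derived series of $K$ if $m=5$.

\begin{defn}
A character of $\Gamma$ is \emph{tame} if it is induced from a character of a subgroup $K$ that is trivial on $N(K)$. A \emph{twist} is a permutation $\tau$ of the letters that is induced by an automorphism of $\Gamma$, possibly followed by multiplication by the sign character. Put $R^\tau:=\sum_\lambda\lambda\otimes\tau\lambda$.
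\end{defn}

Every twist satisfies $\tau^2=\id$. For $m\ne6$ the only twists are $\id$ and $\varepsilon:\lambda\mapsto\lambda'$.

\begin{proposition}\label{t.structure}
$\Psi$ is the sum of a rotation-invariant multiset of \emph{summands}. Each summand is a tensor product of characters $R^\tau$ on disjoint pairs of positions, and of tame characters at the remaining, \emph{free}, positions.
\end{proposition}

Each orbit of $\Gamma^d$ on the lines of the monomial basis spans a \emph{piece}, with character $P=\Ind_K^{\Gamma^d}\chi$ for a linear character $\chi$. The pieces add up to $\Psi$, and the rotations permute them.

\begin{lemma}\label{t.mult}
Let $P$ be a piece.
\begin{enumerate}
\item The multiplicity of a word in $P$ is at most the number of rotations fixing $P$.
\item If two words differ in exactly one position, then one of them has multiplicity at most $1$ in $P$.
\end{enumerate}
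\end{lemma}

\begin{proof}
(1) Suppose that $s$ rotations fix both $w$ and $P$. Then the stabilizer of $w$ moves $P$ to $\st(w)/s$ distinct pieces, which contain $w$ equally often. The total multiplicity of $w$ is $\st(w)$.

(2) One of the two words is aperiodic.
\end{proof}

Fix a piece $P$. Let $K_i$ be the projection of $K$ to position $i$, and regard $N_i:=N(K_i)$ as a subgroup of the $i$-th factor of $\Gamma^d$. Call $i$ \emph{free} if $N_i\le\ker\chi\le K$.

\begin{lemma}\label{t.alt}
If $i$ is not free then, up to an automorphism of $\Gamma$, $N_i$ is the alternating group $A_k$ on $k\ge5$ points.
\end{lemma}

\begin{proof}
This is clear for $m=5$, so let $m\ge6$. Since $\ell>m/2$, the supports of all $\ell$-cycles in $K_i$ lie in a single orbit of $K_i$, of size $k$ say. The group $H$ induced on this orbit is primitive, because an imprimitive group of degree $k<2\ell$ has order prime to $\ell$. If $H\ge A_k$ then $N_i=A_k$, so suppose not.

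Jordan's theorem~\cite[Theorem 3.3E]{DM} gives $k\le\ell+2$, so $k<m$ if $m\ge8$. The case $k=m=7$ is impossible, since $5$ divides $|H|$. If $k=m=6$ then $N_i=PSL_2(5)$, which an outer automorphism takes to $A_5$. It remains to exclude $k<m$.

Let $\eta$ be any irreducible constituent of $\Ind_{K\cap N_i}^{N_i}\chi$. Induce $\chi$ first to $(H\times S_{m-k})\times\prod_{j\ne i}K_j$. By Mackey's formula, the result has a constituent whose $i$-th factor is $u\otimes\beta$, where $u$ is an irreducible character of $H$ lying over $\eta$. Hence
$$
P\ge(X\circ\beta)\otimes\bigotimes_{j\ne i}X_j,\qquad X:=\Ind_H^{S_k}u,
$$
where $X_j$ is induced from $K_j$.

We claim that $X\circ\beta$ is multiplicity-free. Otherwise a nontrivial rotation fixes $P$, by Lemma~\ref{t.mult}(1). Then some $K_j$ with $j\ne i$ is conjugate to $K_i$, and is thus intransitive. So $X_j$ contains two distinct letters, contrary to Lemma~\ref{t.mult}(2).

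By Lemma~\ref{t.LR}, $X\circ(1)$ is multiplicity-free. Two partitions of $k$ have a common upper cover exactly when they have a common lower cover, so $X\dn$ is multiplicity-free too. Therefore
$$
[S_k:H]\cdot u(1)\le I(k-1),
$$
and $H$ appears in Lemma~\ref{t.primitive}. It suffices to choose $\eta$ so that $u(1)\ge f$.

If $k=5$, we can choose $\eta\ne1$ because $i$ is not free, and then $u(1)=4$. If $k>5$ then $N_i$ is perfect and $i$ is not free, so $K\cap N_i$ is a proper normal subgroup of $N_i$. It is thus trivial, or is the translation subgroup of $AGL_3(2)$. The restriction of $\chi$ to it is $N_i$-invariant, and therefore trivial. So $\eta$ can be any irreducible character of the simple quotient of $N_i$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{t.structure}]
Let $N$ be the subgroup of $K$ generated by the elements of order $\ell$ if $m\ge6$, and the last term of the derived series if $m=5$. It is a subdirect product of the $N_i$, and it contains $N_i$ for each free $i$. The other $N_i$ are nonabelian simple groups. By Scott's lemma~\cite{Sc}, a subdirect product of nonabelian simple groups is a direct product of diagonal subgroups with disjoint supports. Thus
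$$
N=\prod_{i\text{ free}}N_i\times\prod_ID_I,
$$
where the sets $I$ partition the non-free positions, and $D_I\le\Gamma^I$ is a diagonal copy of some $A_k$. Each $D_I$ is perfect and normal in $K$. In particular $N\le\ker\chi$, and $|I|\ge2$.

Let $\hat D_I$ be the normalizer of $D_I$ in $\Gamma^I$. Induce $\chi$ to $\prod_{i\text{ free}}K_i\times\prod_I\hat D_I$ and decompose it into irreducible characters. These are all trivial on $N$. This writes $P$, in a way compatible with rotations, as a sum of products of tame characters and of characters $Z_I$ induced from $\hat D_I/D_I$. It remains to show that $|I|=2$ and $k=m$, for then $Z_I=R^\tau$.

Apply automorphisms of $\Gamma$ as in Lemma~\ref{t.alt}; this only relabels the letters in each position. Since every automorphism of $A_k$ extends to $S_k$, the group $\hat D_I$ is the product of a twisted diagonal copy of $S_k$ with $(S_{m-k})^I$. Hence
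$$
Z_I=\sum_{(\alpha_i)}g(\alpha_i:i\in I)\,\bigotimes_{i\in I}(\tau_i\alpha_i)\circ\beta_i .
$$
Here the $\alpha_i$ run over partitions of $k$, $g$ is the multiplicity of the trivial character in their Kronecker product, the $\tau_i$ are twists of $S_k$, and the $\beta_i$ are partitions of $m-k$.

Suppose that $|I|\ge3$. For $k\ge5$ the Kronecker square of $(k-2,1,1)$ contains both $(k-2,2)$ and $(k-3,2,1)$ twice~\cite{Re}. Taking the constituents $\tau_i\alpha_i+\beta_i$, we obtain two words contradicting Lemma~\ref{t.mult}(2).

Suppose that $|I|=2$ and $k<m$. Then $Z_I=\sum_\alpha(\alpha\circ\beta)\otimes(\tau\alpha\circ\gamma)$ for some twist $\tau$ and nonempty $\beta,\gamma$. By Lemma~\ref{t.LR}, it contains $\nu^\beta\otimes\pi^\gamma$ at least $\langle\tau(\nu\dn),\pi\dn\rangle$ times. Take $\nu=(k-2,2,1)$.

If $k=6$ and $\tau$ involves the outer automorphism then, up to conjugation of all the partitions, $\tau(\nu\dn)=(4,2)+(3,2,1)+(3,1,1,1)$. Both $\pi=(4,2,1)$ and $\pi=(3,2,1,1)$ then give multiplicity at least $2$, contrary to Lemma~\ref{t.mult}(2).

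Otherwise $\pi=\nu$ or $\pi=\nu'$ gives multiplicity at least $3$. By Lemma~\ref{t.mult}(1), all rotations fix $P$. So the positions are partitioned into pairs of the same kind as $I$, and $d=4$. Now $P$ contains a word at least $3\cdot3>4$ times, which is impossible.
\end{proof}

We record a consequence of rotation invariance.

\begin{observation}\label{t.rotate}
If a summand contains an aperiodic word and also its image under a rotation, then this rotation fixes the summand, together with its pairing of positions.
\end{observation}

Indeed, the rotated word occurs only once in $\Psi$, and it lies in the rotated summand.

\section{Proof of Theorems~\ref{t.wreath} and~\ref{t.monomial}}\label{s.monomial}

\subsection{A Test Functional}

\begin{lemma}\label{t.phi}
There is a linear functional $\varphi$ on the class functions of $\Gamma$ with the following properties. It equals $1$ on $t+1$ letters, $-1$ on $t$ letters, and $0$ on the others, where $t=1$ if $m=5$ and $t\ge2$ if $m\ge6$. Moreover:
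\begin{enumerate}
\item $\varphi(X)\ge0$ for every tame $X$.
\item Every twist $\tau$ satisfies $\varphi(\lambda)\varphi(\tau\lambda)\ge0$ for all letters $\lambda$. If $\varphi(\lambda)=\varphi(\tau\lambda)=-1$ for some $\lambda$, then $\varphi\tau=\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m\ge6$. Fix an $\ell$-cycle $g$, and let $\varphi(X)$ be the average of $X(gy)$ over the permutations $y\in S_{m-\ell}$ of its fixed points. By the Murnaghan--Nakayama rule, $\varphi$ is supported on the $\ell$ partitions obtained by adding an $\ell$-rim hook to the $\ell$-core $(m-\ell)$. These hooks have heights $0,1,\dots,\ell-1$, so $t=(\ell-1)/2$. If $m=6$ then every twist preserves $\varphi$. If $m\ge7$ then $m-\ell\ge2$, so $\varphi(\lambda)\varphi(\lambda')=0$ for all $\lambda$. This proves (2).

For (1) we use the idea of the Brauer construction~\cite{Br}. A tame representation is a direct sum of subspaces permuted by $\Gamma$, and $g$ acts trivially on each subspace that it stabilizes. Let $W$ be the sum of these stable subspaces. The commuting elements $g$ and $y$ have coprime orders, so any subspace stabilized by $gy$ is stabilized by $g$. Hence $X(gy)$ is the trace of $y$ on $W$, and $\varphi(X)=\dim W^{S_{m-\ell}}\ge0$.

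For $m=5$, name the letters by their degrees: $1=(5)$, $4=(4,1)$, $5=(3,2)$, $6=(3,1,1)$, and the conjugates $1',4',5'$. A tame character is a sum of linear characters, or is induced from $S_4$, $S_3\times S_2$ or $AGL_1(5)$. Inducing the irreducible characters of these three groups shows that it is a sum of \emph{atoms}. The atoms are
\begin{equation}\label{e.atoms}
\begin{gathered}
1,\quad 6,\quad 1+4,\quad 4+6,\quad 1+5',\quad 5+5',\quad 1+4+5,\quad 4+5+6,\\
E:=4+4'+5+5'+6,
\end{gathered}
\end{equation}
and their conjugates. An atom containing $4$ contains $1$ or $6$. So we can take $\varphi(1)=\varphi(6)=1$, $\varphi(4)=-1$, and $\varphi=0$ on the other letters.
\end{proof}

For $m=5$ we refine the summands so that every free factor is an atom. This can be done preserving rotation invariance.

Call a letter \emph{positive} or \emph{negative} according to the sign of $\varphi$, and call a word positive if all its letters are. Call a twist $\tau$ \emph{visible} if $\varphi\tau=\varphi$. Put $h:=2t+1$, and note that $\varphi(M)=1$. For a negative letter $\lambda$, a \emph{$\lambda$-summand} is a summand $R^\tau_{1j}\otimes Z$ in which $\tau$ is visible and $Z$ contains $(\lambda,\dots,\lambda)$. Every factor of such a $Z$ contains a positive word. For a free factor this follows from Lemma~\ref{t.phi}(1), and a paired factor has a visible twist by Lemma~\ref{t.phi}(2).

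\begin{lemma}\label{t.tests}
\begin{enumerate}
\item For negative $\lambda$, we have $\sum\langle Z,(\lambda,\dots,\lambda)\rangle\ge d-2$, summed over the $\lambda$-summands.
\item Fix $j$ and a positive word $w$ of length $d-2$. Summing over all summands $R^\tau_{1j}\otimes Z$ with visible $\tau$, we have
$$
h\sum\langle Z,w\rangle\le\begin{cases}2,&\text{if $w$ is not constant},\\ d,&\text{if $d$ is prime},\\ h+3,&\text{if $d=4$}.\end{cases}
$$
In particular, every positive word in such a $Z$ is constant.
\item If $d=4$, at most one summand is a product $R^\tau\otimes R^{\tau'}$ with $\tau,\tau'$ both visible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $\varphi$ at position $1$ and take the coefficient of $\lambda$ at the other positions. On $\Psi$ this gives $1-(d-1)$. On a $\lambda$-summand it gives $-\langle Z,(\lambda,\dots,\lambda)\rangle$, and on any other summand it is nonnegative.

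(2) Consider a functional that, at each position, either applies $\varphi$ or takes the coefficient of a positive letter. By Lemma~\ref{t.phi}, it is nonnegative on every summand. Apply $\varphi$ at positions $1$ and $j$, and take the coefficient of $w$. A summand $R^\tau_{1j}\otimes Z$ with visible $\tau$ gives $h\langle Z,w\rangle$. By~\eqref{e.Psi}, the value on $\Psi$ is $1$ or $2$ if $w$ is not constant. For constant $w$ it is $d$ if $d$ is prime, and $4$ or $h+3$ if $d=4$.

(3) Apply $\varphi$ at all four positions. Each such summand gives $h^2$, while $\Psi$ gives $1+h^2+2h<2h^2$.
\end{proof}

\subsection{The Case $d\ge5$}

Take a $\lambda$-summand $S=R^\tau_{1j}\otimes Z$. If $Z$ had a paired factor, it would contain two distinct positive words that agree outside this pair. They cannot both be constant. So all positions of $Z$ are free, and its factors contain a common positive letter $\mu$.

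If $\tau\lambda\ne\lambda$, then $S$ contains the two words with $\tau\lambda$ at position $1$ or $j$ and $\lambda$ elsewhere. If $\tau\lambda=\lambda$, then $S$ contains all words with $\mu$ at one free position and $\lambda$ elsewhere. In either case, Observation~\ref{t.rotate} shows that a nontrivial rotation fixes $S$. This is impossible, since $d$ is prime and $S$ has both paired and free positions.

\subsection{The Case $d=4$}\label{s.four}

Suppose that some $\lambda$-summand $S$ pairs position $1$ with an adjacent position. Then rotation by one step does not fix $S$. If the other two positions are free, the preceding paragraph gives a contradiction. If they are paired, then $S$ and its rotation contradict Lemma~\ref{t.tests}(3). So every $\lambda$-summand has the form $R^\tau_{13}\otimes Z$.

Let $t\ge2$, and consider all summands $R^\tau_{13}\otimes Z$ with visible $\tau$. For each of them,
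$$
\sum_{\lambda\text{ negative}}\langle Z,(\lambda,\lambda)\rangle\le\sum_{w\text{ positive}}\langle Z,w\rangle .
$$
If $Z$ is a product of two tame characters, this follows from Lemma~\ref{t.phi}(1). If $Z=R^{\tau'}$, then either the left side is $0$, or $\tau'$ is visible and the right side is $t+1$. Add these inequalities. By Lemma~\ref{t.tests}(1) the left sides total at least $2t$. Since $h+3<2h$, Lemma~\ref{t.tests}(2) shows that the right sides total at most $t+1$. This is a contradiction.

Now let $t=1$, so that all free factors are multiplicity-free. There are then at least two $\lambda$-summands. By Lemma~\ref{t.tests}(3), one of them is $S=R^\tau_{13}\otimes X\otimes Y$ with free factors $X,Y$. These contain a common positive letter $\mu$. Suppose that all $\lambda$-summands have $\tau=\id$. Then the word $(\mu,\lambda,\mu,\lambda)$ lies in each of them, and also in the rotation of $S$. But its multiplicity in $\Psi$ is $2$. We conclude that
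\begin{equation}\label{e.twisted}
\text{some $\lambda$-summand $R^\tau_{13}\otimes Z$ has $\tau\ne\id$.}
\end{equation}
For $m=5$ only the identity is visible, so this too is a contradiction.

\subsection{The Case $d=3$}

A $\lambda$-summand exists, and its free factor contains a positive letter. Lemma~\ref{t.tests}(2) gives $h\le3$, so $m=5$.

Let $\Lambda$ be the set of letters contained in the atoms $X$ for which $R_{12}\otimes X$ is a summand. Distinct summands of this form have disjoint atoms. Applying Lemma~\ref{t.tests}(1) to $\varphi$ and to its conjugate gives $4,4'\in\Lambda$. Call the rotations of the words $(y,y,x)$ with $x\in\Lambda$ \emph{taken}. The summands $R_{12}\otimes X$ and their rotations account for the full multiplicity of each taken word.

If $R^\varepsilon_{12}\otimes X$ is a summand and $X$ contains $x$, then the summand contains $(x,x',x)$ and $(x',x,x)$. Observation~\ref{t.rotate} forces $x=x'$, so $X=6$. The summand then contains $(6,6,6)$, so $6\notin\Lambda$.

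Call a summand with three free positions a \emph{box}. Every word with three distinct letters lies in a unique box, except possibly the rotations of $(y,y',6)$ when $6\notin\Lambda$. No box contains a taken word. The box containing $(4,1,6)$ also contains $(1,1,6)$ or $(6,1,6)$, by~\eqref{e.atoms}. So $1$ and $6$ are not both in $\Lambda$. Likewise $1'$ and $6$ are not both in $\Lambda$.

\medskip
\noindent{\bf Case (1):} $6\in\Lambda$.

\noindent
Then $1,1'\notin\Lambda$, so the atoms contributing $4$ and $4'$ to $\Lambda$ both contain $6$. They therefore coincide, and $\Lambda$ is the set of letters of $E$.

Consider the boxes containing the words $(6,5,y)$. The words with $y=5,6$ are taken, so the third factors of these boxes partition $\{1,1',4,4',5'\}$ into atoms. By~\eqref{e.atoms}, the only possibility is $1+4$ and $1'+4'+5'$. In the same way, the third factors for the words $(6,5',y)$ are $1+4+5$ and $1'+4'$.

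So $(6,5,4)$ lies in a box $W\otimes X\otimes(1+4)$, and $(6,5',4)$ lies in a different box $\tilde W\otimes\tilde X\otimes(1+4+5)$. To avoid taken words, $X$ must omit $1,4,6$, and $\tilde X$ must omit $1,4,5,6$. Also $X$ omits $5'$, since the boxes are different. This forces $X=1'+5$ and $\tilde X=1'+4'+5'$. Both boxes then contain $(6,1',4)$, a contradiction.

\medskip
\noindent{\bf Case (2):} $6\notin\Lambda$.

\noindent
Then $1,1'\in\Lambda$, by~\eqref{e.atoms}. The middle factors of the boxes containing $(1,4,1')$ and $(1,4',1')$ omit $1$ and $1'$, so both contain $6$. Hence there is a box $B$ containing $(1,6,1')$ whose middle factor contains $4'$.

The third factor of the box containing $(1,6,4')$ omits $6$, so it contains $1'$. This box is therefore $B$. But then $B$ contains the taken word $(1,4',4')$, a contradiction.

\medskip
This completes the proof of Theorem~\ref{t.wreath}.\qed

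\begin{proof}[Proof of Theorem~\ref{t.monomial}]
Existence is Proposition~\ref{t.exist}. Suppose that $n>4d$, where $d=e(p,n)$. Then $d$ is $4$ or an odd prime, and $n/d\ge5$. The group $S_{n/d}\wr C_d$ is one of the groups $S_\theta$, so Theorem~\ref{t.wreath} and Proposition~\ref{t.little} apply.
\end{proof}

\section{Proof of Theorem~\ref{t.signed}}\label{s.signed}

Existence follows from Theorem~\ref{t.explicit} and Proposition~\ref{t.eight}. For the converse, assume that $\gcd(p,n)>2$. If $4\mid\gcd(p,n)$ and $n>16$, Theorem~\ref{t.monomial} applies. Three cases remain. In each we reduce the colors modulo a divisor of $r$ and work in the resulting quotient group.

\subsection{An Odd Prime $\ell$ Divides $\gcd(p,n)$}

It suffices to treat $G(\ell,\ell,n)$. Suppose that $V$ is a signed model.

First let $n>3$. Call $\theta\in\ZZ_\ell^n$ \emph{balanced} if it takes all values equally often. By~\eqref{e.Psi},
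$$
\dim V_\theta=\#\{v\in S_n:\ v^2=1,\ \theta v=\theta\}+\begin{cases}(\ell-1)\Delta(1),&\text{if $\theta$ is balanced},\\0,&\text{otherwise}.\end{cases}
$$
The trace of $a\in A$ is $\ell^{-1}\sum_\theta\theta(a)\dim V_\theta$. Take $a=(1,1,1,-3,0,\dots,0)$ if $\ell\ge5$, and $a=(1,1,1,1,2,0,\dots,0)$ if $\ell=3$. No involution $v$ has the property that $a$ sums to zero on each of its cycles. So the first term contributes nothing, and the trace is a positive multiple of the average of $\theta(a)$ over balanced $\theta$.

Fix a balanced $\theta$, and let $a_1,\dots,a_k$ be the nonzero entries of $a$. The average is a positive multiple of $\sum\prod_j\omega^{a_j\theta_{i_j}}$, summed over distinct $i_1,\dots,i_k$. By M\"obius inversion on set partitions, this sum equals
$$
\sum_\pi\prod_{b\in\pi}(-1)^{|b|-1}(|b|-1)!\,n,
$$
where $\pi$ runs over the partitions of $\{1,\dots,k\}$ such that $a$ sums to zero on each block. The value is $-6n$ for $\ell\ge5$, and $24n-8n^2$ for $\ell=3$. Both are negative, contrary to Observation~\ref{t.trace}.

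Now let $n=\ell=3$. By Subsection~\ref{s.little}, $\dim V=4+6\cdot2+2\cdot3=22$. In each transitive summand $\Ind_K^G\chi$ of $V$, the sign character $\chi$ is trivial on $K\cap A$. So the $A$-invariants of this summand are nonzero, and the quotient of the two dimensions is a power of $3$. These invariants are the transitive summands of a signed model for $S_3$, which must be two in number, of dimensions $1$ and $3$. But $22$ is not a sum of two powers of $3$.

\subsection{The Case $n=8$, $4\mid p$, and an Odd Prime $\ell$ Divides $r$}

The group maps onto $G(4\ell,4\ell,8)$ or onto $G(4\ell,4,8)\cong G(4\ell,4\ell,8)\times\ZZ_\ell$. The regular representation of $\ZZ_\ell$ is a signed model, so it suffices to treat $G(4\ell,4,8)$.

Take the eigenspace of a signed model for the character $(0,0,1,1,2,2,3,3)$ of the $2$-part of $A$. By Lemma~\ref{t.eigen}, it is a monomial model for $(\ZZ_\ell\wr S_2)\wr C_4$ whose nonzero entries are fourth roots of unity. Evaluate~\eqref{e.Psi} at $\big((1,1),(-2,0),(0,0),(0,0)\big)\in(\ZZ_\ell^2)^4$. The first two terms vanish. The group $\ZZ_\ell\wr S_2$ has $2\ell$ linear characters and $\binom\ell2$ irreducible characters of degree $2$. With $\zeta:=e^{2\pi i/\ell}$, the value of $\Delta$ is
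$$
2\ell+\sum_{j<k}4\cdot2\zeta^{j+k}(\zeta^{-2j}+\zeta^{-2k})=2\ell-8\ell<0.
$$
This contradicts Observation~\ref{t.trace}.

\subsection{The Case $n\in\{12,16\}$, $4\mid p$}

Pass to $G(4,4,n)$, and then to the little group $S_{n/4}\wr C_4$. For $n=16$ use also the quotient $S_4\to S_3$. By Lemma~\ref{t.eigen}, a signed model yields a monomial model for $S_3\wr C_4$ whose nonzero entries are fourth roots of unity. We show that there is none. Denote the letters of $S_3$ by $1,1',2$.

\subsubsection{Part 1}
We first prove the analogue of Proposition~\ref{t.structure}, with the atoms $1$, $1'$, $1+2$, $1'+2$ as free factors.

Let $P=\Ind_K^{S_3^4}\chi$ be a piece, and let $Q:=K\cap A_3^4$, regarded as a subspace of $\FF_3^4$. Then $\chi$ is trivial on $Q$. After conjugation, $K=Q\rtimes\bar K$ with $\bar K\le S_2^4$. Take the finest partition of the positions into sets $I$ along which $Q$ splits as a direct sum. Since $\bar K$ preserves $Q$, each element of $\bar K$ is constant on each $I$. The linear words in $P$ are the constituents of $\Ind_{\bar K}^{S_2^4}\chi$. They therefore form a nonempty set that is closed under changing two letters within one $I$.

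If $|I|=3$, this produces an aperiodic word in $P$ together with its rotation by one step. Then all rotations fix $P$, which is incompatible with $|I|=3$.

Suppose that $|I|=4$. Call position $i$ \emph{open} in a piece if the corresponding $Q$ projects trivially to it. A word with a single $2$, at position $i$, can only lie in a piece in which $i$ is open. In such a piece, the multiplicity of a word with $2$ at position $i$ is the sum of the multiplicities of the two words with $1$ or $1'$ there.

Consider the four aperiodic words $(x,1,y,1')$ with $x,y\in\{1,1'\}$. The piece $P$ has no open position, and it contains two of these words that differ in both $x$ and $y$. Hence each of the other two lies in a piece in which positions $1$ and $3$ are open. Then $(2,1,2,1')$ occurs twice in $\Psi$, a contradiction.

So $|I|\le2$ for all $I$. After conjugation, $K$ projects into the diagonal $S_3$ on each pair $I$. Inducing in stages, as in the proof of Proposition~\ref{t.structure}, gives the required summands.

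\subsubsection{Part 2}
Put $\varphi(1)=\varphi(1')=1$ and $\varphi(2)=-1$. Lemma~\ref{t.phi} holds with $t=1$, and both twists are visible. So Lemma~\ref{t.tests} and Subsection~\ref{s.four} apply. By~\eqref{e.twisted}, there is a summand $S=R^\varepsilon_{13}\otimes Z$ in which $Z$ contains $(2,2)$. If $Z$ were a paired factor, the rotation of $S$ would contradict Lemma~\ref{t.tests}(2), since $R^\varepsilon$ contains $(1,1')$. So, up to interchanging $1$ and $1'$, we have $Z=(1+2)\otimes(1+2)$. Then $S$ and its rotation account for all rotations of the aperiodic words
$$
(2,2,2,1),\quad(2,1,2,1'),\quad(2,1',1,1),\quad(2,1,1,1'),\quad(1,1,1,1').
$$
Call these words \emph{taken}.

Let $T$ be the summand containing $(2,2,1,1)$. Suppose that positions $1$ and $2$ are free in $T$. To avoid taken words, both factors must be $1+2$. Then $T$ contains $(2,1,1,1)$ and $(1,2,1,1)$, so $T=(1+2)^{\otimes4}$ by Observation~\ref{t.rotate}. But this contains a taken word. Hence $T=R^\tau_{12}\otimes Z_0$. Avoiding taken words, we see that $\tau=\id$, and that $Z_0$ contains neither $(2,1)$ nor $(1,2)$. Note that $T$ contains $(1',1',1,1)$.

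Position $1$ is free in the summand containing $(2,1,1',1')$. So this summand contains $(1,1,1',1')$ or $(1',1,1',1')$. The first of these words lies in a rotation of $T$, which does not contain $(2,1,1',1')$. So the summand contains $(1',1,1',1')$. In the same way, the summand containing $(1',1,2,1')$ has position $3$ free and contains $(1',1,1',1')$. The two summands therefore coincide, and this summand contains the taken word $(2,1,2,1')$. It is not a rotation of $S$, so we have a contradiction.

This completes the proof of Theorem~\ref{t.signed}.\qed

\section{Remarks and Questions}\label{s.final}

\subsection{Beyond Monomial Actions}

By Lemma~\ref{t.spaces}(1), the signed representation $V^+$ contains a model for $G(r,p,n)$ for all values of the parameters. Theorem~\ref{t.monomial} shows that for $n>4\,e(p,n)$ this subrepresentation has no monomial basis. Thus any answer to the question of~\cite{APR} that covers all complex reflection groups must use non-monomial matrices.

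The proof of Theorem~\ref{t.wreath} relies on the classification of finite simple groups only through Lemma~\ref{t.primitive}.

\subsection{Other Groups and Algebras}

We have not treated the $34$ exceptional reflection groups. For each of them the problem is a finite computation.

\begin{question}
Which exceptional complex reflection groups have a monomial model? Which of the projective reflection groups $G(r,p,q,n)$ studied in~\cite{Ca,CM} have one?
\end{question}

\begin{question}
Do the models of Theorem~\ref{t.explicit} deform, on the same basis, to models for the cyclotomic Hecke algebras?
\end{question}

\end{document}
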